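\documentclass[a4paper]{article}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{paralist}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{clm}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{qu}[thm]{Question}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Tf}{T_{\mathrm{fus}}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\acl}{\operatorname{acl}}

\title{Almost linear Zarankiewicz bounds in stable structures}
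\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We exhibit a strongly minimal theory whose $K_{t,t}$-free definable graphs on $n$ vertices have at most $n(\log n)^{O(1)}$ edges, and in which arbitrarily high powers of the logarithm are needed. We also prove the bound $n^{1+o(1)}$ for formulas in arbitrary tuples of variables on nowhere dense graphs, and more generally on monadically stable classes. This answers two problems of Chernikov and Starchenko. Both upper bounds extend to hypergraphs.
\end{abstract}

\section{Introduction}
Given a relation definable in a tame first-order structure, we study how many edges it can span on finite sets on which it contains no large complete bipartite graph. We are concerned with the bottom of the possible range, where the number of edges is close to the number of vertices.

An arbitrary $K_{t,t}$-free graph on $n$ vertices has $O_t(n^{2-1/t})$ edges, by the theorem of K\H{o}v\'ari, S\'os and Tur\'an \cite{KST}. Exponents independent of $t$ were obtained for semialgebraic graphs by Fox, Pach, Sheffer, Suk and Zahl \cite{FPSSZ}, and for graphs definable in distal structures by Chernikov, Galvin and Starchenko \cite{CGS}. If an infinite field is definable, then point-line incidences force the exponent up to at least $4/3$. Basit, Chernikov, Starchenko, Tao and Tran \cite{BCSTT} proved the bound $n^{1+o(1)}$ for semilinear graphs, and used it to detect fields in o-minimal structures by counting. For recent developments see Chernikov and Starchenko \cite{CS} and Tong \cite{Tong}.

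Informally, our main result is that strongly minimal structures also have a regime lying strictly between the linear growth found in vector spaces and the polynomial growth found in fields. We begin by fixing the quantity to be estimated. Variables may be finite tuples, and logarithms are to base $2$.

\begin{defn}
Let $\CC$ be a class of structures in a common language, and let $\phi(x_1,\ldots,x_r)$ be a formula with $r\ge 2$. For $M\in\CC$ and finite sets $A_i\subset M^{x_i}$, put
$$\phi(A_1,\ldots,A_r):=\{(a_1,\ldots,a_r)\in A_1\times\cdots\times A_r: M\models\phi(a_1,\ldots,a_r)\}.$$
A \emph{$t$-grid} is a product $B_1\times\cdots\times B_r$ with all $|B_i|=t$. Let $z_\CC(\phi,n,t)$ be the largest size of a set $\phi(A_1,\ldots,A_r)$ containing no $t$-grid, over all $M\in\CC$ and all $A_i$ with $|A_i|\le n$.

We say $\CC$ has \emph{linear Zarankiewicz bounds} if $z_\CC(\phi,n,t)=O_{\phi,t}(n)$ for all $\phi(x_1,x_2)$ and $t$. It has \emph{almost linear Zarankiewicz bounds} if $z_\CC(\phi,n,t)=O_{\phi,t,\epsilon}(n^{1+\epsilon})$ for all $\phi(x_1,x_2)$, $t$ and $\epsilon>0$. A theory is identified with its class of models.
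\end{defn}
Allowing parameters in $\phi$ changes nothing, since they can be appended to every tuple in $A_1$. The closest earlier result is the following.

\begin{thm}[Chernikov, Starchenko \cite{CS}]
One-based stable theories have linear Zarankiewicz bounds, and so do Hrushovski's ab initio constructions.
\end{thm}

Thus linear bounds hold for the locally modular strongly minimal sets, and also for the original counterexamples to Zilber's trichotomy. Our first theorem concerns the following question.

\begin{qu}[{\cite[Problem 6.9]{CS}}]\label{qu:sm}
Is there a stable theory with almost linear, but not linear, Zarankiewicz bounds? Is there a strongly minimal one?
\end{qu}

The answer to both parts is yes. Let $\Tf$ be a Hrushovski fusion \cite{Hru92} of two copies of the theory of infinite $\FF_2$-vector spaces. This is a strongly minimal theory whose models carry two additions, and we recall what we need about it in Section~\ref{sec:facts}.

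\begin{thmx}\label{thm:fusion}
The strongly minimal theory $\Tf$ has almost linear, but not linear, Zarankiewicz bounds. More precisely,
\begin{enumerate}[a)]
\item For every $\phi(x_1,\ldots,x_r)$ and $t$ there is a $C$ such that $z_{\Tf}(\phi,n,t)\le Cn^{r-1}(\log n)^C$ for all $n\ge2$.
\item For every $j\ge0$ there are $\phi(x_1,x_2)$, $t$ and $\kappa>0$ such that $z_{\Tf}(\phi,n,t)\ge \kappa n(\log n)^{j+1}$ for infinitely many $n$.
\end{enumerate}
\end{thmx}

In a Hrushovski construction, a finite set satisfies at most linearly many independent relations. The obstacle to deducing a) from this is that the relations contributed by different edges may be very far from independent, because they can cancel around cycles. The examples in b) arise in exactly this way.

Our second theorem concerns sparse graphs. A class of graphs is \emph{nowhere dense} if for every $\ell$ there is a clique whose $\ell$-subdivision is not a subgraph of any member \cite{NO}.

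\begin{qu}[{\cite[Problem 6.12]{CS}}]\label{qu:nd}
Do formulas $\phi(x_1,x_2)$ on nowhere dense graphs satisfy almost linear Zarankiewicz bounds, when $x_1$ and $x_2$ are both arbitrary finite tuples?
\end{qu}

The bound of Pilipczuk, Siebertz and Toru\'nczyk \cite{PST} on the number of types, combined with \cite{FPSSZ}, gives the exponent $2-1/d+\epsilon$, where $d$ is the length of the shorter tuple. This answers Question~\ref{qu:nd} when $d=1$. We remove the dependence on $d$, in a more general setting.

\begin{defn}
A class $\CC$ is \emph{stable} if every model of its common theory $\operatorname{Th}(\CC)$ is stable. It is \emph{monadically stable} if every expansion of such a model by unary predicates is stable.
\end{defn}

\begin{thmx}\label{thm:monadic}
Let $\CC$ be a monadically stable class of structures, for example a nowhere dense class of graphs. Then for every $\phi(x_1,\ldots,x_r)$, $t$ and $\epsilon>0$ we have
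$$z_\CC(\phi,n,t)=O_{\CC,\phi,t,\epsilon}(n^{r-1+\epsilon}).$$
\end{thmx}

To control the cancellation around cycles in Theorem~\ref{thm:fusion}, we need a statement about edge-coloured graphs which involves no logic. Suppose that $F$ is a set of edges of a multigraph, and that each $e\in F$ carries a set $w(e)$ of colours. Say that $e\in F$ is \emph{spanned} by a set of colours $Z$ if its endpoints are joined by a path of edges $e'\in F$ with $w(e')\subset Z$.

\begin{thmx}\label{thm:colours}
Let $m\ge1$, let $N$ be sufficiently large in terms of $m$, and put $L=\log N$. Let $G$ be a loopless multigraph with $N$ edges, and let $F$ be a set of at least $N/L$ of its edges, each carrying $m$ colours. Suppose that at each vertex $v$, every colour appears on at most $\deg_G(v)/L^{6m+3}$ edges of $F$. Then there is a finite set of colours $Z$ such that the edges spanned by $Z$ together carry more than $(m+1)|Z|$ colours.
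\end{thmx}

Theorems~\ref{thm:fusion} and \ref{thm:monadic} share one strategy. We pass to an ultraproduct indexed by the edges of a sequence of putative counterexamples. The elements which are determined, up to few possibilities, by a given endpoint of the edge form an elementary submodel. We show that the submodels belonging to the two endpoints are independent over their intersection, and this produces a grid. Closure operators defined by counting come from Hrushovski's work on pseudofinite dimensions \cite{Hru13}. Bays and Breuillard \cite{BB} deduce the modularity of such a closure from incidence bounds, and our argument runs in the opposite direction.

Because we use compactness, the constants in the upper bounds are not explicit. We also leave the following question open.

\begin{qu}
Is there a strongly minimal theory without linear Zarankiewicz bounds in which $z(\phi,n,t)=o(n\log n)$ for all $\phi(x_1,x_2)$ and $t$?
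\end{qu}

Section~\ref{sec:app} records the consequences for sparse graphs. The rest of the paper contains the proofs of the three theorems.

\section{Applications to sparse graph classes}\label{sec:app}
If $\CC$ is nowhere dense, then the models of $\operatorname{Th}(\CC)$ omit the same subdivided cliques as the members of $\CC$. Such graphs are stable, and remain so after adding unary predicates, by Podewski and Ziegler \cite{PZ} and Adler and Adler \cite{AA}. Hence Theorem~\ref{thm:monadic} does apply to nowhere dense classes. For classes closed under subgraphs, we get a characterization.

\begin{cor}
A class $\CC$ of finite graphs closed under subgraphs has almost linear Zarankiewicz bounds if and only if it is nowhere dense.
\end{cor}
\begin{proof}
One direction is Theorem~\ref{thm:monadic}. If $\CC$ is not nowhere dense, then for some $\ell$ it contains the $\ell$-subdivision of every finite graph, in particular of the incidence graph of each finite projective plane. Let $A_1$ consist of the points and $A_2$ of the lines, and let $\phi$ say that $x_1,x_2$ are joined by a path of length $\ell+1$. Then $\phi(A_1,A_2)$ contains no $2$-grid and has at least $|A_1|^{3/2}$ elements.
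\end{proof}

\begin{exmp}
The factor $n^\epsilon$ in Theorem~\ref{thm:monadic} cannot be replaced by any fixed function $g(n)=n^{o(1)}$. By the probabilistic construction of Erd\H{o}s \cite{Erd}, for each $h\ge4$ and all large $n$ there is an $n$-vertex graph of girth greater than $h$ with at least $n^{1+1/(2h)}\ge hng(n)$ edges. Choose one such graph for each $h$. The resulting class is nowhere dense because the girth tends to infinity, and its adjacency relations contain no $2$-grid.
\end{exmp}

\section{Proof of Theorem~\ref{thm:colours}}
We build $Z$ from several small random samples of colours. Recovering many coordinates from a small random sample is the idea behind the lower bound of Katz and Trevisan \cite{KT} for locally decodable codes. Alon, Buci\'c and Sauermann \cite{ABS} use a related principle, that a dense graph forces many linear dependencies among its edge vectors.

\begin{proof}[Proof of Theorem~\ref{thm:colours}]
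Delete isolated vertices, so that $G$ has at most $2N$ vertices. Degrees always refer to $G$. For a colour $z$, let $\nu(z)$ be the number of edges of $F$ carrying $z$. By the pigeonhole principle there is a $\tau\ge1$ such that
$$F':=\{e\in F:\tau\le\min_{z\in w(e)}\nu(z)<2\tau\}$$
has at least $N/(2L^2)$ elements. Let $W$ be the set of colours appearing on $F'$. Each $z\in W$ has $\nu(z)\ge\tau$, so $|W|\le mN/\tau$. Each edge of $F'$ carries a colour $z$ with $\nu(z)<2\tau$. Therefore the number of colours carried by any half of the edges of $F'$ is at least
\begin{equation}\label{eq:half}
\frac{|F'|}{4\tau}\ge\frac{|W|}{8mL^2}.
\end{equation}

For $Z\subset W$, let $K_Z(v)$ be the set of vertices reachable from $v$ along edges $e\in F$ with $w(e)\subset Z$, and put
$$\Phi(Z):=\sum_v\deg(v)\log|K_Z(v)|.$$
Then $0\le\Phi(Z)\le2N\log(2N)\le4NL$.

\begin{clm}
If $Z$ spans fewer than half of the edges of $F'$, then there is a $Z'\subset W$ with $|Z'|\le3L^{-6}|W|$ and $\Phi(Z\cup Z')\ge\Phi(Z)+N/(16L^2)$.
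\end{clm}
\begin{proof}
At least $N/(4L^2)$ edges of $F'$ join two different sets $K_Z(v)$. Direct each of them away from the smaller set, breaking ties arbitrarily. Call $v$ \emph{rich} if at least $\deg(v)/(16L^2)$ of these edges leave $v$. At most $N/(8L^2)$ of them leave vertices which are not rich, so the rich vertices have total degree at least $N/(8L^2)$.

Let $v$ be rich. An edge of $F$ at $v$ shares a colour with at most $m\deg(v)/L^{6m+3}$ edges of $F$ at $v$, itself included. We can therefore greedily choose at least $L^{6m+1}/(16m)\ge2L^{6m}$ edges leaving $v$ whose colour sets are pairwise disjoint.

Put each colour of $W$ in $Z'$ independently with probability $L^{-6}$. Say $v$ is \emph{served} if $w(e)\subset Z'$ for some $e$ leaving $v$. A rich vertex fails to be served with probability at most $\exp(-2)<1/4$. By Markov's inequality, with probability at least $1/2$ the served rich vertices account for at least half the total degree of the rich vertices. Also $|Z'|\le3L^{-6}|W|$ with probability at least $2/3$. Fix $Z'$ for which both events hold. Every served vertex has $|K_{Z\cup Z'}(v)|\ge2|K_Z(v)|$, and no set $K_Z(v)$ shrinks, so the claim follows.
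\end{proof}

Returning to the proof of Theorem~\ref{thm:colours}, start with $Z=\emptyset$ and apply the claim for as long as possible. The bound on $\Phi$ shows that we stop after at most $64L^3$ steps. At that point $|Z|\le192L^{-3}|W|$, and $Z$ spans at least half of $F'$. For large $N$, the right side of \eqref{eq:half} exceeds $(m+1)|Z|$.
\end{proof}

\section{Facts about stable structures}\label{sec:facts}
Here we collect the results from the literature which the proofs use.

\subsection{Independence}
Let $K$ be an elementary substructure of $M$, and let $A,B\subset M$. We say $A$ is \emph{independent from $B$ over $K$} if, for every finite tuple $a$ from $A$, each formula in $\tp(a/K\cup B)$ has a solution in $K$. In a stable theory this is forking independence. In a strongly minimal theory, $\rk$ denotes dimension with respect to algebraic closure.

\begin{fact}[{\cite[Chapters 6 and 8]{TZ}}]\label{fact:forking}
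Let $p$ be a complete type over $K$, and let $B\supset K$.
\begin{enumerate}[a)]
\item In any theory, $p$ has a realization (in an elementary extension) independent from $B$ over $K$.
\item In a stable theory, all such realizations have the same type over $B$.
\item In a strongly minimal theory, $a$ is independent from $B$ over $K$ exactly when $\rk(a/B)=\rk(a/K)$.
\end{enumerate}
\end{fact}

\subsection{Monadic stability}
\begin{fact}[Baldwin, Shelah {\cite[Section 4.2]{BS}}, see also \cite{BL}]\label{fact:trivial}
In a monadically stable theory, suppose that $A$ is not independent from $B$ over a model $K$. Then there are single elements $u\in A$ and $v\in B$ such that $u$ is not independent from $v$ over $K$.
\end{fact}

\begin{fact}[Dreier, Eleftheriadis, M\"ahlmann, McCarty, Pilipczuk, Toru\'nczyk \cite{DEMMPT}]\label{fact:nbhd}
Let $\mathcal G$ be a class of finite graphs such that no formula defines arbitrarily long half-graphs in expansions of members of $\mathcal G$ by unary predicates. Then for $\epsilon>0$, $G\in\mathcal G$ and nonempty $S\subset V(G)$, the neighbourhoods of the vertices of $G$ have $O_{\mathcal G,\epsilon}(|S|^{1+\epsilon})$ distinct intersections with $S$.
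\end{fact}

\begin{fact}[Welzl \cite{Wel}, Chazelle and Welzl \cite{CW}]\label{fact:welzl}
Let $d>1$, and let $\mathcal F$ be a family of subsets of a set $V$ of size $n\ge2$. Suppose that for all $m\ge1$, any $m$ members of $\mathcal F$ divide $V$ into at most $Cm^d$ nonempty atoms. Then $V$ has a linear order in which each member of $\mathcal F$ is a union of $O_{C,d}(n^{1-1/d}(\log n)^2)$ intervals.
\end{fact}

\subsection{The fusion}
Let $M$ be a set with two $\FF_2$-vector space structures $+_1$ and $+_2$. For finite $S\subset M$ and arbitrary $Y\subset M$, let $\dim_i(S/Y)$ be the linear dimension of $S$ modulo the span of $Y$ with respect to $+_i$. Define the \emph{predimension}
$$\delta(S/Y):=\dim_1(S/Y)+\dim_2(S/Y)-|S\setminus Y|,\qquad\delta(S):=\delta(S/\emptyset).$$
We will freely use the following immediate properties.
\begin{itemize}
\item $\delta(S)\le|S|$.
\item $\delta(S\cup S'/Y)=\delta(S/Y)+\delta(S'/Y\cup S)$.
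\item If $Y\subset Y'$ and $S\cap Y=S\cap Y'$, then $\delta(S/Y')\le\delta(S/Y)$.
\end{itemize}
The theory of infinite $\FF_2$-vector spaces is strongly minimal, and has definable Morley degree because it is $\aleph_0$-categorical. Hrushovski's fusion theorem therefore applies to two copies of it.

\begin{fact}[Hrushovski \cite{Hru92}, see also \cite{BMZ}]\label{fact:fusion}
There is a complete strongly minimal theory $\Tf$ of sets with two $\FF_2$-vector space structures such that, for every model $M$ and every finite $S\subset M$,
$$\rk(S)=\min\{\delta(S'):S\subset S'\subset M,\ S'\text{ finite}\}.$$
In particular $\delta(S)\ge0$.
\end{fact}

We need the standard relative form of this formula.

\begin{lem}\label{lem:relative}
If $Y$ is an algebraically closed subset of $M\models\Tf$ and $S\subset M$ is finite, then
$$\rk(S/Y)=\min\{\delta(S'/Y):S\subset S'\subset M,\ S'\text{ finite}\}.$$
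\end{lem}
\begin{proof}
Any finite $Y_0\subset Y$ lies in a finite $Y_1$ with $\delta(Y_1)=\rk(Y_0)$. Since $\rk(Y_1)\le\delta(Y_1)$, we have $Y_1\subset\acl(Y_0)\subset Y$ and $\delta(Y_1)=\rk(Y_1)$.

Given $S'\supset S$, take such a $Y_1$ large enough that $\delta(S'/Y)=\delta(S'/Y_1)$. Then
$$\delta(S'/Y)=\delta(S'\cup Y_1)-\delta(Y_1)\ge\rk(S\cup Y_1)-\rk(Y_1)\ge\rk(S/Y).$$
Conversely, take $Y_1$ with $\rk(S/Y_1)=\rk(S/Y)$, and take $S'\supset S\cup Y_1$ with $\delta(S')=\rk(S\cup Y_1)$. Then
\[\delta(S'/Y)\le\delta(S')-\delta(S'\cap Y)\le\rk(S\cup Y_1)-\rk(Y_1)=\rk(S/Y).\qedhere\]
\end{proof}

\section{Finding grids from independent submodels}\label{sec:criterion}
In this section we reduce both upper bounds to a statement about independence, Proposition~\ref{prop:criterion}. We first describe the setting.

Suppose we are given structures $M_1,M_2,\ldots\in\CC$ and pairwise disjoint nonempty finite sets $E_1,E_2,\ldots$ with $N_k:=|E_k|\to\infty$. Put $\Omega=\bigcup_kE_k$, and call $F\subset\Omega$ \emph{null} if $|F\cap E_k|/N_k\to0$. The null sets form a proper ideal, so there is an ultrafilter $\UU$ on $\Omega$ containing no null set. We call the data $(M_k,E_k,\UU)$ an \emph{array}.

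Let $\MM$ be the ultraproduct along $\UU$ which has one factor $M_k$ for each $e\in E_k$. It is a model of $\operatorname{Th}(\CC)$. Its elements are represented by functions $f$ on $\Omega$ with $f(E_k)\subset M_k$, and we use the same letter for an element and a representative.

We work at one of two \emph{scales}. At the \emph{subpolynomial scale}, a sequence $(s_k)$ of positive numbers is \emph{small} if $s_k\le N_k^{o(1)}$. At the \emph{polylogarithmic scale}, it is small if $s_k\le(\log N_k)^{O(1)}$ for large $k$. In either case, bounded sequences are small and products of two small sequences are small.

\begin{defn}
Let $g$ and $\pi$ be functions on $\Omega$. Say $g$ is \emph{almost determined} by $\pi$ if there are $F\in\UU$ and a small sequence $(s_k)$ such that, for every $k$, the function $g$ takes at most $s_k$ values on each fibre of $\pi|_{F\cap E_k}$. Put
$$\MM_\pi:=\{g\in\MM:g\text{ is almost determined by }\pi\}.$$
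\end{defn}
This does not depend on the choice of representatives.

\begin{lem}\label{lem:closure}
Let $\pi,\rho$ be functions on $\Omega$.
\begin{enumerate}[a)]
\item If $g\in\MM$ is almost determined by a finite tuple from $\MM_\pi$, then $g\in\MM_\pi$.
\item $\MM_\pi$ and $\MM_\pi\cap\MM_\rho$ are elementary substructures of $\MM$. This remains true after expanding the $M_k$ by arbitrary relations.
\end{enumerate}
\end{lem}
\begin{proof}
For a), intersect the finitely many sets in $\UU$ involved and multiply the small sequences.

For b), it suffices to treat $\MM_\pi\cap\MM_\rho$, as we may take $\rho=\pi$. We use the Tarski--Vaught test. Let $c$ be a tuple from $\MM_\pi\cap\MM_\rho$, and suppose $\psi(y,c)$ has a solution in $\MM$. For $e\in E_k$, choose $g(e)\in M_k$ depending only on $k$ and $c(e)$, and solving $\psi(y,c(e))$ whenever this is possible. Then $\MM\models\psi(g,c)$ by \L o\'s's theorem, and $g\in\MM_\pi\cap\MM_\rho$ by a).
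\end{proof}

\begin{defn}
A stable class $\CC$ is \emph{modular} at a given scale if, for every array and all functions $\pi,\rho$ on $\Omega$, the model $\MM_\pi$ is independent from $\MM_\rho$ over $\MM_\pi\cap\MM_\rho$.
\end{defn}

\begin{prop}\label{prop:criterion}
Let $\CC$ be stable, and fix $\phi(x_1,\ldots,x_r)$ and $t$.
\begin{enumerate}[a)]
\item If $\CC$ is modular at the subpolynomial scale, then $z_\CC(\phi,n,t)=O_\epsilon(n^{r-1+\epsilon})$ for all $\epsilon>0$.
\item If $\CC$ is modular at the polylogarithmic scale, then there is a $C$ with $z_\CC(\phi,n,t)\le Cn^{r-1}(\log n)^C$ for all $n\ge2$.
\end{enumerate}
\end{prop}
\begin{proof}
Suppose the bound fails. Then there are $M_k\in\CC$, integers $n_k\ge2$, and sets $A_{i,k}$ of size at most $n_k$, such that $E_k:=\phi(A_{1,k},\ldots,A_{r,k})$ contains no $t$-grid and
$$N_k\ge kn_k^{r-1+\epsilon}\quad\text{in case a)},\qquad N_k\ge kn_k^{r-1}(\log n_k)^k\quad\text{in case b)}.$$
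Since $N_k\le n_k^r$, in both cases we have
\begin{equation}\label{eq:null}
s_kn_k^{r-1}=o(N_k)\quad\text{for every small sequence }(s_k).
\end{equation}
Regard the $E_k$ as disjoint and form an array. Let $\pi_i$ send an edge to its $i$-th entry, and let $\rho_i$ send it to the list of its other $r-1$ entries. Let $a_i$ be the tuple in $\MM$ represented by $\pi_i$, so that $\MM\models\phi(a_1,\ldots,a_r)$. Put
$$\KK_i:=\MM_{\pi_i}\cap\MM_{\rho_i},\qquad D:=\KK_1\cup\cdots\cup\KK_r.$$

The tuple $a_i$ lies in $\MM_{\pi_i}$. It does not lie in $\KK_i$, for otherwise some set in $\UU$ would meet each $E_k$ in at most $s_kn_k^{r-1}$ edges with $(s_k)$ small, and would be null by \eqref{eq:null}. For $l\ne i$, each fibre of $\rho_i$ is contained in a fibre of $\pi_l$, so $\MM_{\pi_l}\subset\MM_{\rho_i}$. Hence modularity gives that
\begin{equation}\label{eq:indep}
a_i\text{ is independent from }D\cup\{a_l:l\ne i\}\text{ over }\KK_i.
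\end{equation}

Expand each $M_k$ by predicates $P_1,\ldots,P_r$ naming $A_{1,k},\ldots,A_{r,k}$. By Lemma~\ref{lem:closure}, the $\KK_i$ are still elementary substructures of $\MM$. Using Fact~\ref{fact:forking}a) in the expanded language, choose tuples
$$a_1^1,\ldots,a_1^t,\ a_2^1,\ldots,a_2^t,\ \ldots,\ a_r^1,\ldots,a_r^t$$
in this order, in an elementary extension, so that $a_i^j$ realizes $\tp(a_i/\KK_i)$ and is independent over $\KK_i$ from $\MM$ together with all the earlier tuples. Each $a_i^j$ satisfies $P_i$. The tuples $a_i^1,\ldots,a_i^t$ are distinct. Indeed, if $a_i^j=a_i^{j'}$ with $j'<j$, then the formula $x_i=a_i^{j'}$ has a solution in $\KK_i$. So $a_i^{j'}$ lies in $\KK_i$, and hence so does $a_i$, which is false.

Now return to the original language, in which the theory is stable. Fix $j_1,\ldots,j_r$. We show by induction on $i$ that
$$(a_1^{j_1},\ldots,a_i^{j_i},a_{i+1},\ldots,a_r)$$
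has the same type over $D$ as $(a_1,\ldots,a_r)$. This is trivial for $i=0$. For the inductive step, let $B$ consist of $D$ and the entries of $a_1^{j_1},\ldots,a_{i-1}^{j_{i-1}},a_{i+1},\ldots,a_r$. By \eqref{eq:indep} and the inductive hypothesis, $a_i$ is independent from $B$ over $\KK_i$. So is $a_i^{j_i}$, by construction. These two tuples have the same type over $\KK_i$, and hence over $B$ by Fact~\ref{fact:forking}b). This completes the induction.

Taking $i=r$, we find that $\phi$ holds on a $t$-grid inside $P_1\times\cdots\times P_r$. The existence of such a grid is a first-order sentence of the expanded language, so it holds in some $M_k$. This contradicts the choice of $E_k$.
\end{proof}

\section{Verifying modularity for monadically stable classes}
In this section we prove the following.

\begin{prop}\label{prop:monadic}
Every monadically stable class $\CC$ is modular at the subpolynomial scale.
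\end{prop}

Fix a formula $\theta(x,y,z)$ in which $x$ and $y$ are single variables. The next lemma uses the greedy construction of sparse neighbourhood covers from \cite{DEMMPT}.

\begin{lem}\label{lem:guards}
Let $M\in\CC$, $\gamma\in M^z$ and $N\ge2$. Let $U,V\subset M$ have size at most $N$, and suppose each $v\in V$ satisfies $\theta(u,v,\gamma)$ for some $u\in U$. Then there is a map $f:V\to U$ such that $\theta(f(v),v,\gamma)$ holds for all $v\in V$, and
$$|\{f(v):v\in V,\ M\models\theta(u,v,\gamma)\}|=O_{\CC,\theta,\epsilon}(N^\epsilon)$$
for all $u\in U$ and $\epsilon>0$.
\end{lem}
\begin{proof}
Consider the bipartite graph defined by $\theta(x,y,\gamma)$ on disjoint copies of $U$ and $V$, and let $\mathcal G$ be the class of all graphs obtained in this way. Name $U$, $V$ and the entries of $\gamma$ by unary predicates of $M$. Then a formula on a unary expansion of the graph translates into finitely many formulas on a unary expansion of $M$, one for each assignment of sides to its free variables. If it defined arbitrarily long half-graphs, then so would one of these translations, and by compactness $\CC$ would not be monadically stable. Thus Fact~\ref{fact:nbhd} applies to $\mathcal G$.

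Order $V$ so as to minimize the number $s$ such that the neighbourhood of every $u\in U$ is a union of at most $s$ intervals. Facts~\ref{fact:nbhd} and \ref{fact:welzl} give $s=O_{\CC,\theta,\epsilon}(N^\epsilon)$ for every $\epsilon>0$.

Cut $V$ into consecutive blocks, each time removing the longest initial segment of what remains that lies in the neighbourhood of a single vertex of $U$. This segment is nonempty by hypothesis. Let $f$ send each block to such a vertex. An interval contained in a neighbourhood meets at most two blocks, since otherwise it would contain a whole block and the next element, contrary to maximality. So $f$ takes at most $2s$ values on each neighbourhood.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:monadic}]
Fix an array and functions $\pi,\rho$, and put $\KK=\MM_\pi\cap\MM_\rho$. By Fact~\ref{fact:trivial}, it suffices to show that each element $u\in\MM_\pi$ is independent from each element $v\in\MM_\rho$ over $\KK$. So suppose $\MM\models\theta(u,v,c)$, where $c$ is a tuple from $\KK$. We must find $g\in\KK$ with $\MM\models\theta(g,v,c)$.

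Let $F\in\UU$ be the set of $e$ for which $\theta(u(e),v(e),c(e))$ holds. For each $k$ and each value $\gamma$ of $c$ on $F\cap E_k$, let $U$ and $V$ be the sets of values of $u$ and $v$ on $\{e\in F\cap E_k:c(e)=\gamma\}$. They have size at most $N_k$. Let $f_{k,\gamma}$ be the map given by Lemma~\ref{lem:guards}, and define $g\in\MM$ by
$$g(e):=f_{k,c(e)}(v(e))\qquad(e\in F\cap E_k).$$
Then $\MM\models\theta(g,v,c)$. On $F\cap E_k$, the function $g$ takes one value on each fibre of $(v,c)$, and at most $N_k^{o(1)}$ values on each fibre of $(u,c)$. By Lemma~\ref{lem:closure}a), it lies in both $\MM_\rho$ and $\MM_\pi$.
\end{proof}

\section{Verifying modularity for the fusion}
In this section we prove the following.

\begin{prop}\label{prop:fusion}
The theory $\Tf$ is modular at the polylogarithmic scale.
\end{prop}

Fix an array of models of $\Tf$ and functions $\pi,\rho$. Put $X=\MM_\pi\cup\MM_\rho$ and $\KK=\MM_\pi\cap\MM_\rho$. By Lemma~\ref{lem:closure}, each of $\MM_\pi$, $\MM_\rho$ and $\KK$ is algebraically closed, and is a subspace for both additions. The main step is the next lemma.

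\begin{lem}\label{lem:strong}
We have $\delta(S/X)\ge0$ for every finite $S\subset\MM$.
\end{lem}

Informally, a counterexample $S$ gives each edge a list of colours which satisfy too many linear equations over the endpoints of that edge. Since $S$ avoids $X$, no colour is frequent at either endpoint, so Theorem~\ref{thm:colours} applies. For an edge spanned by $Z$, summing along a path eliminates the endpoints from the equations. There are then too many equations over the small set $Z$, and we obtain a finite set of negative predimension.

\begin{proof}
Suppose not, and let $S=\{w_1,\ldots,w_m\}$ be minimal with $\delta(S/X)<0$. By minimality $S\cap X=\emptyset$. For $\lambda\in\FF_2^m$, write $\lambda\cdot_iw$ for the linear combination of $w_1,\ldots,w_m$ with coefficients $\lambda$ with respect to $+_i$. Define the subspaces
$$\Lambda_i:=\{\lambda\in\FF_2^m:\lambda\cdot_iw\in\MM_\pi+_i\MM_\rho\}\qquad(i=1,2).$$
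For $J\subset\{1,\ldots,m\}$, let $\Lambda_i(J)$ consist of the vectors in $\Lambda_i$ supported on $J$. Then
$$\delta(\{w_j:j\in J\}/X)=|J|-\dim\Lambda_1(J)-\dim\Lambda_2(J).$$
This is negative for $J=\{1,\ldots,m\}$ and nonnegative for all other $J$. Let $\Lambda_i|_I$ denote the projection of $\Lambda_i$ to the coordinates in $I$, whose kernel is $\Lambda_i(J)$ for $J$ the complement of $I$. Subtracting, we obtain
\begin{equation}\label{eq:many}
\dim\Lambda_1|_I+\dim\Lambda_2|_I>|I|\quad\text{for every nonempty }I\subset\{1,\ldots,m\}.
\end{equation}

For $i=1,2$ and $\lambda\in\Lambda_i$, choose $\alpha_{i,\lambda}\in\MM_\pi$ and $\beta_{i,\lambda}\in\MM_\rho$ with
\begin{equation}\label{eq:edge}
\lambda\cdot_iw=\alpha_{i,\lambda}+_i\beta_{i,\lambda}.
\end{equation}
Collect these elements into finite tuples $\alpha$ and $\beta$, and fix representatives. Let $G_k$ be the bipartite multigraph with edge set $E_k$ in which $e$ has left endpoint $\alpha(e)$ and right endpoint $\beta(e)$. Put $L_k=\log N_k$, where we may discard the finitely many $k$ with $N_k=1$.

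Call $e\in E_k$ \emph{heavy} if, for some $j$ and some endpoint $v$ of $e$, more than $\deg(v)/L_k^{6m+4}$ of the edges $e'$ at $v$ have $w_j(e')=w_j(e)$.

\begin{clm}
The set of heavy edges is not in $\UU$.
\end{clm}
\begin{proof}
Otherwise, on a set in $\UU$ the edges are heavy for the same $j$ and on the same side, say the left. On this set, $w_j$ takes at most $L_k^{6m+4}$ values on each fibre of $\alpha$ in $E_k$. Lemma~\ref{lem:closure}a) then gives $w_j\in\MM_\pi$, contradicting $S\cap X=\emptyset$.
\end{proof}

Let $F\in\UU$ be the set of edges $e$ which are not heavy, at which all the equations \eqref{eq:edge} hold, and at which $w_1(e),\ldots,w_m(e)$ are distinct. Since $F$ is not null, there are arbitrarily large $k$ with $|F\cap E_k|\ge N_k/L_k$. Fix a large such $k$, and give each $e\in F\cap E_k$ the colours $w_1(e),\ldots,w_m(e)\in M_k$. At a vertex $v$, each colour appears on at most
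$$m\deg(v)/L_k^{6m+4}\le\deg(v)/L_k^{6m+3}$$
of these edges. By Theorem~\ref{thm:colours}, there is a finite $Z\subset M_k$ such that the edges spanned by $Z$ carry more than $(m+1)|Z|$ colours.

\begin{clm}\label{clm:drop}
Let $Y\subset M_k$ be a finite set containing $Z$, and let $e$ be spanned by $Z$. If $w(e)\not\subset Y$, then $\delta(Y\cup w(e))\le\delta(Y)-1$.
\end{clm}
\begin{proof}
Let $\lambda\in\Lambda_i$. Using $+_i$, sum \eqref{eq:edge} along a path which joins the endpoints of $e$ and has all its colours in $Z$. Each internal vertex contributes the same term twice, so the right sides sum to
$$\alpha_{i,\lambda}(e)+_i\beta_{i,\lambda}(e)=\lambda\cdot_iw(e).$$
Hence $\lambda\cdot_iw(e)$ lies in the $+_i$-span of $Z$. Put $I=\{j:w_j(e)\notin Y\}$. Every vector in $\Lambda_i|_I$ is then a linear relation among $(w_j(e))_{j\in I}$ modulo the $+_i$-span of $Y$, so
$$\dim_i(w(e)/Y)\le|I|-\dim\Lambda_i|_I.$$
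The colours of $e$ are distinct, so $|w(e)\setminus Y|=|I|$. Now \eqref{eq:many} gives $\delta(w(e)/Y)\le-1$.
\end{proof}

Returning to the proof of Lemma~\ref{lem:strong}, start with $Y=Z$. As long as some edge $e$ spanned by $Z$ has a colour outside $Y$, replace $Y$ by $Y\cup w(e)$. Initially $\delta(Y)\le|Z|$, and by Fact~\ref{fact:fusion} we always have $\delta(Y)\ge0$. By Claim~\ref{clm:drop} the process stops within $|Z|$ steps. The final set $Y$ has size at most $(m+1)|Z|$ and contains all colours of all edges spanned by $Z$. This contradicts the choice of $Z$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fusion}]
Let $S\subset\MM_\pi$ be finite. By Lemma~\ref{lem:relative} there is a finite $S'\supset S$ with $\rk(S/\MM_\rho)=\delta(S'/\MM_\rho)$. Put $S''=S'\cap\MM_\pi$, so that
$$\rk(S/\MM_\rho)=\delta(S''/\MM_\rho)+\delta(S'/\MM_\rho\cup S'').$$
The sets $\MM_\rho\cup S''\subset X$ have the same intersection with $S'$. So the second term is at least $\delta(S'/X)$, which is nonnegative by Lemma~\ref{lem:strong}.

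For either addition, a linear combination of elements of $S''$ lies in $\MM_\pi$, so it lies in $\MM_\rho$ exactly when it lies in $\KK$. Hence the first term equals $\delta(S''/\KK)$, which is at least $\rk(S/\KK)$ by Lemma~\ref{lem:relative}. Thus $\rk(S/\MM_\rho)=\rk(S/\KK)$, and we conclude by Fact~\ref{fact:forking}c).
\end{proof}

\section{Constructing graphs with many edges}
Work in a sufficiently saturated $M\models\Tf$, and fix $c\notin\acl(\emptyset)$. We write $+$ for $+_1$, applied coordinatewise to tuples. Consider the plane curve
$$\Gamma:=\{(x,x+_2c):x\in M\}\subset M^2.$$
In this section we prove the following.

\begin{prop}\label{prop:lower}
Let $j\ge0$ and $\ell=2j+1$. For $a,b\in(M^2)^\ell$, let $\phi(a,b)$ say that $a_i+b_i\in\Gamma$ for all $i=1,\ldots,\ell$. Then for infinitely many $n$ there are sets $A,B$ of size $n$ such that $\phi(A,B)$ contains no $(2^\ell+1)$-grid and
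$$|\phi(A,B)|\ge n\left(\frac{\log n}{\ell}\right)^{j+1}.$$
\end{prop}

For $j=0$ the graph will be a hypercube, as in the classical $n\log n$ construction for unit distances. For larger $j$ we thin out a product of hypercubes with a Reed--Solomon code.

\begin{lem}\label{lem:cube}
For every $d$ there is a $d$-dimensional subspace $Q$ of $(M^2,+)$ such that $Q\cap\Gamma$ is a basis of $Q$.
\end{lem}
\begin{proof}
Choose $x_1,\ldots,x_d$ with $\rk(c,x_1,\ldots,x_d)=d+1$, and put $y_i=x_i+_2c$. Let $U$ be the $+$-span of $c$ and all the $x_i$ and $y_i$. Let $p$ be the number of pairs $\{x,x+_2c\}$ contained in $U$. These pairs are disjoint, and they include the $d$ distinct pairs $\{x_i,y_i\}$.

Deleting from each pair one element other than $c$ does not change the $+_2$-span of $U$. Hence $\dim_2(U)\le|U|-p$, and
$$d+1=\rk(U)\le\delta(U)\le\dim_1(U)-p\le2d+1-p.$$
It follows that $p=d$ and $\dim_1(U)=2d+1$. So the points $(x_i,y_i)$ are linearly independent. Let $Q\subset U^2$ be their span. A point of $Q\cap\Gamma$ must be some $(x_i,y_i)$ or $(y_i,x_i)$, and the latter is impossible because $y_i$ is not in the $+$-span of $x_1,\ldots,x_d$.
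\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $d\ge\max(\ell,2)$ be a power of $2$, and take $Q$ from Lemma~\ref{lem:cube}. Extend a bijection $Q\cap\Gamma\to\FF_d$ to an $\FF_2$-linear map $h:Q\to\FF_d$. Choose distinct $\gamma_1,\ldots,\gamma_\ell\in\FF_d$, and define $H:Q^\ell\to\FF_d^j$ by
$$H(a):=\Bigl(\sum_{i=1}^\ell\gamma_i^sh(a_i)\Bigr)_{0\le s<j}.$$
Any $j$ columns of the matrix $(\gamma_i^s)$ are linearly independent. In particular $H$ is onto, and has $d^j$ fibres of size $n=2^{d\ell}/d^j$. There are $2^{d\ell}d^\ell$ pairs in $Q^\ell\times Q^\ell$ satisfying $\phi$, so some two fibres $A,B$ have
$$|\phi(A,B)|\ge2^{d\ell}d^{\ell-2j}=nd^{j+1}\ge n\left(\frac{\log n}{\ell}\right)^{j+1}.$$

Suppose two distinct points $a,a'$ of one fibre have a common $\phi$-neighbour in $Q^\ell$. Then each $a_i+a_i'$ is either zero or the sum of two distinct basis vectors, and in the second case $h(a_i+a_i')\ne0$. Since $H(a+a')=0$, the points $a,a'$ differ in at least $j+1$ of the $\ell$ positions.

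Now fix distinct $a,a'\in A$ with a common neighbour. In each position $i$ where they differ, a common neighbour $b$ has only two possible values of $b_i$. Two common neighbours in $B$ which agree in all those positions differ in at most $\ell-(j+1)=j$ positions. They lie in one fibre and have the common neighbour $a$, so they are equal by the previous paragraph. Thus $a,a'$ have at most $2^\ell$ common neighbours in $B$.
\end{proof}

\begin{rem}
Linear bounds fail in $\Tf$ even for relations which contain no large grid in the whole model. To see this, we check that $\Gamma$ meets each of its nonzero translates in boundedly many points, so that the relation $a+b\in\Gamma$ is of this kind. Strongly minimal theories have uniform finiteness, so it suffices to show that each such intersection is finite.

Otherwise, for some $(u,v)\ne0$ there is a point $(x,y)\in\Gamma$ with $(x+u,y+v)\in\Gamma$ and $x\notin Y:=\acl(c,u,v)$. Here $u\ne0$, as $\Gamma$ is the graph of a function. The set $S=\{x,y,x+u,y+v\}$ is disjoint from $Y$. Either it has four elements and both dimensions $\dim_i(S/Y)$ are at most $2$, or $x+u=y$, in which case it has two elements and both dimensions are at most $1$. So $\delta(S/Y)\le0$, which contradicts Lemma~\ref{lem:relative} because $\rk(x/Y)=1$.
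\end{rem}

\section{Proofs of Theorem~\ref{thm:fusion} and Theorem~\ref{thm:monadic}}
\begin{proof}[Proof of Theorem~\ref{thm:fusion}]
The theory $\Tf$ is strongly minimal by Fact~\ref{fact:fusion}, and hence stable. Part a) follows from Proposition~\ref{prop:fusion} and Proposition~\ref{prop:criterion}b). Part b) is Proposition~\ref{prop:lower}, after appending the parameter $c$ to each tuple of $A$. Part a) with $r=2$ gives almost linear bounds, and part b) rules out linear ones. This answers Question~\ref{qu:sm}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:monadic}]
Combine Proposition~\ref{prop:monadic} with Proposition~\ref{prop:criterion}a). Nowhere dense classes are monadically stable, as recalled in Section~\ref{sec:app}, so the case $r=2$ answers Question~\ref{qu:nd}.
\end{proof}

\end{document}
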